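\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\Real}{\mathop{\mathrm{Re}}}

\begin{document}

\title{Sharp onset of self-oscillation in the thermoelectric closed loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a thermoelectric engine placed between two constant temperature baths can spontaneously turn heat into alternating current. The answer involves two material numbers: the squared Thomson coefficient divided by the Lorenz number, $Y$, and the half-spread $\nu$ of the temperature exponent of the thermal conductivity. For any geometry, heat exchangers and passive load, a current-free steady state cannot start to oscillate if $\ln(T_{\rm source}/T_{\rm sink})<(4/\sqrt Y)\arctan(\sqrt Y/\nu)$. For temperature-independent thermal conductivities the threshold is $2\pi/\sqrt Y$, and it holds at any amplitude. The threshold is optimal: beyond it, an explicit graded leg connected to a resistor and a capacitor has a stable limit cycle. By contrast, the usual constant-property nodal generator cannot oscillate with any linear passive load, at any temperature difference.
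\end{abstract}
\maketitle

\paragraph*{Introduction}

Many heat engines produce their own rhythm. A thermoacoustic engine, for instance, starts to oscillate once the temperature ratio exceeds an onset value \cite{Rott,Swift}. Thermoelectric generators, on the other hand, deliver direct current, and it is natural to ask whether they have an onset too. Goupil \emph{et al.} \cite{Goupil} described an engine and its heat exchangers as a feedback loop with gain-feedback product $A_0\beta$, and asked whether a thermoelectric system can reach the oscillating condition $A_0\beta=-1$. Their phase analysis suggested that a load of at least second order is needed. It gave neither an oscillating device nor a threshold.

Related work leaves this question open. Small-signal models give the impedance of a generator with constant properties and a small temperature difference \cite{Downey,ApertetOuerdane}. A Peltier element connected to an inductor shows damped oscillations \cite{Schilling}. A constant Seebeck coefficient with a temperature-dependent resistivity allows several steady states under load \cite{Chung}. Self-oscillation has been proposed for plasma modes at a junction \cite{Alicki}, and predicted for superconducting tunnel junctions \cite{Marchegiani,Antola}, but these mechanisms lie outside the macroscopic transport equations. To our knowledge, neither a general onset criterion nor a self-oscillating solution with a passive linear load has been given for these equations. We provide both, and they match.

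Our analysis rests on two assumptions: i) local equilibrium holds, so that the transport coefficients depend on position and temperature but, unlike in the last part of Ref.~\cite{Goupil}, not on frequency; and ii) no current flows inside the device when the circuit is open. The temperature difference is arbitrary. We first set up the equations and an inequality that limits the feedback. We then derive the threshold at finite amplitude and for small signals, and treat the nodal generator under load. The construction of the oscillator and a discussion come last.

\paragraph*{General framework}

Consider a bounded connected body made of the engine and its heat exchangers. Two parts of its surface are held at $T_{\rm source}$ and $T_{\rm sink}<T_{\rm source}$, and the rest is insulated. A current $I$ enters and leaves through two equipotential electrodes located on the thermostatted parts. The voltage drop along the current is $U$, so the output power is $-UI$. The heat capacity $c$, thermal conductivity $\kappa$, resistivity $\rho$ and Seebeck coefficient $\alpha$ are piecewise smooth in position and smooth in $T$, with $c,\kappa,\rho>0$. The current density $\bm j$ vanishes in electrical insulators. With $\varphi$ the electrochemical potential per unit charge, the transport equations are
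\begin{align}
-\nabla\varphi&=\rho\bm j+\alpha\nabla T,\qquad \nabla\cdot\bm j=0,\label{ohm}\\
c\,\partial_tT&=\nabla\cdot(\kappa\nabla T)-T\nabla\cdot(\alpha\bm j)+\rho j^2.\label{heat}
\end{align}
They contain the Peltier, Thomson and Joule heats. We consider solutions with $\ln T$ bounded at each time and square-integrable gradients. Integrals without limits are over the body. For any $\psi$ that vanishes on the baths, Eqs.~\eqref{ohm} and \eqref{heat} give
\begin{align}
UI&=\int(\rho j^2+\alpha\bm j\cdot\nabla T),\label{UI}\\
\int c\psi\,\partial_tT&=\int\big[\alpha\bm j\cdot\nabla(T\psi)-\kappa\nabla T\cdot\nabla\psi+\rho j^2\psi\big].\label{weak}
\end{align}
The second form includes the junctions between materials.

The \emph{rest state}, labeled $0$, is the open-circuit steady state. Assumption ii) says that $\bm j=0$ in it, so that $U_0I=\int\alpha_0\bm j\cdot\nabla T_0$ for any current distribution. This is true for legs in series with one-dimensional profiles, and excludes internal current loops \cite{Loops}. The rest state is the working point whenever the load blocks direct current. We define
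\begin{gather}
\Lambda=\ln\frac{T_{\rm source}}{T_{\rm sink}},\qquad y=\ln\frac{T_0}{T_{\rm sink}},\nonumber\\
u=\ln\frac{T}{T_0},\qquad m=\kappa_0T_0.
\end{gather}
The maximum principle gives $0\le y\le\Lambda$. Since $m\nabla y=\kappa_0\nabla T_0$, Eq.~\eqref{weak} at rest reads
\begin{equation}
\int m\nabla y\cdot\nabla\psi=0.\label{rest}
\end{equation}

The materials enter through the Thomson coefficient $\tau=T\partial_T\alpha$, the Lorenz number $L=\kappa\rho/T$, and the exponent $n=T\partial_T\ln\kappa$. Let $Y$ and $\nu$ be numbers such that, in the rest state and for some constant $\bar n$,
\begin{equation}
\tau^2\le YL\ \text{ in the conductors},\quad |n-\bar n|\le\nu\ \text{ everywhere}.\label{class}
\end{equation}
The ratio $\tau^2/L$ is the figure of merit $ZT=\alpha^2/L$ with $\alpha$ replaced by $\tau$. Such a metric is already used for Thomson coolers \cite{Zebarjadi}. We shall show that the onset is at $\Lambda=\Lambda_{\rm c}$, where
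\begin{equation}
\Lambda_{\rm c}(Y,\nu)=\int_{-\infty}^{\infty}\frac{dh}{\frac Y4+(|h|+\frac\nu2)^2}=\frac{4}{\sqrt Y}\arctan\frac{\sqrt Y}{\nu}.\label{Lc}
\end{equation}
The limiting values are $2\pi/\sqrt Y$ for $\nu=0$ and $4/\nu$ for $Y=0$. When $\nu\Lambda<4$, the equation $\Lambda_{\rm c}(Y_{\rm c},\nu)=\Lambda$ defines a critical value $Y_{\rm c}$:
\begin{equation}
\sqrt{Y_{\rm c}}\cot\frac{\Lambda\sqrt{Y_{\rm c}}}{4}=\nu,\qquad 0<Y_{\rm c}\le\frac{4\pi^2}{\Lambda^2}.\label{Yc}
\end{equation}
Thus $\Lambda<\Lambda_{\rm c}$ means $\nu\Lambda<4$ and $Y<Y_{\rm c}$.

The geometry is eliminated by the following inequality. \emph{If $\Lambda\le\Lambda_{\rm c}(Y,\nu)$, any bounded real or complex field $u$ that vanishes on the baths satisfies}
\begin{equation}
\int m|\nabla u|^2\ge\int m\Big[\nu|u||\nabla u||\nabla y|+\frac Y4|u|^2|\nabla y|^2\Big].\label{hardy}
\end{equation}
To prove it, first let $\Lambda<\Lambda_{\rm c}$. By Eq.~\eqref{Lc}, the solution of
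\[
h'(y)=\frac Y4+\Big(|h|+\frac\nu2\Big)^2,\qquad h(\Lambda/2)=0,
\]
is finite on $[0,\Lambda]$. Write $p=|\nabla u|$ and $q=|u||\nabla y|$. Equation~\eqref{rest} with $\psi=h(y)|u|^2$ gives $\int m(h'q^2-2|h|pq)\le0$. Therefore
\[
\int m\Big(p^2-\nu pq-\frac Y4q^2\Big)\ge\int m\Big[p-\Big(|h|+\frac\nu2\Big)q\Big]^2\ge0.
\]
The case $\Lambda=\Lambda_{\rm c}$ follows by replacing $(Y,\nu)$ with $(\gamma^2Y,\gamma\nu)$ and letting $\gamma$ increase to $1$. The method is the classical Riccati substitution, applied to a function of a harmonic field as in the theory of Hardy weights \cite{Devyver}. In one dimension, the cases $\nu=0$ and $Y=0$ are the inequalities of Wirtinger and Opial \cite{Opial}.

\paragraph*{Closed-loop approach at finite amplitude}

We measure the distance to the rest state by
\begin{equation}
\mathcal V=\int\!\int_{T_0}^{T}c(\bm x,T')\Big(1-\frac{T_0}{T'}\Big)dT'\ \ge0.
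\end{equation}
For pure heat conduction, this is the Lyapunov functional of Bul\'i\v cek, M\'alek and Pr\r{u}\v sa \cite{Bulicek}. Here it serves as a storage function \cite{Willems} for the electrical port. Take $\psi=1-e^{-u}$ in Eq.~\eqref{weak}. Then $T\psi=T-T_0$ and $\nabla T\cdot\nabla\psi=T_0(\nabla u+\nabla y)\cdot\nabla u$. Subtracting the result from Eq.~\eqref{UI}, and using Eq.~\eqref{rest} with $\psi=u$, we obtain the exact budget
\begin{align}
(U-U_0)I={}&\frac{d\mathcal V}{dt}+\mathcal J+\int\kappa T_0|\nabla u|^2\nonumber\\
&+\int\big[(\alpha-\alpha_0)\bm j+(\kappa-\kappa_0)\nabla u\big]\cdot\nabla T_0,\label{budget}
\end{align}
where $\mathcal J=\int\rho e^{-u}j^2$ is the Joule power weighted by $T_0/T$. Only the last integral can feed an oscillation. It contains the changes of $\alpha$ and $\kappa$ with temperature, so \emph{Peltier junctions and heat exchangers with constant properties cannot feed one, however they are arranged.}

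Suppose now that $\kappa$ depends on position only, so that $\nu=0$ and $Y_{\rm c}=4\pi^2/\Lambda^2$. For finite amplitudes we require the first bound in Eq.~\eqref{class} to be uniform in temperature. That is, at each conducting point $L\ge L_*$ and $\tau^2\le YL_*$, for some $L_*(\bm x)$ and for all temperatures between $T_0$ and those reached. Then $|\alpha-\alpha_0|\le\sqrt{YL_*}\,|u|$ and $L_*T_0^2\le m\rho e^{-u}$, whence
\begin{align}
|(\alpha-\alpha_0)\bm j\cdot\nabla T_0|&\le\sqrt{Ym\rho e^{-u}}\;|\bm j||u||\nabla y|\nonumber\\
&\le\frac{Y}{Y_{\rm c}}\rho e^{-u}j^2+\frac{Y_{\rm c}}4mu^2|\nabla y|^2.\label{young}
\end{align}
By Eq.~\eqref{hardy} at $Y_{\rm c}$, the integral of the last term is at most $\int m|\nabla u|^2$. The budget becomes
\begin{equation}
(U-U_0)I\ge\frac{d\mathcal V}{dt}+\Big(1-\frac Y{Y_{\rm c}}\Big)\mathcal J.\label{passive}
\end{equation}
For any periodic regime with zero mean current, the mean output power therefore obeys
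\begin{equation}
P\le\Big(\frac{Y\Lambda^2}{4\pi^2}-1\Big)\langle\mathcal J\rangle.\label{power}
\end{equation}
\emph{If $\sqrt Y\,\Lambda\le2\pi$, no alternating current yields net work, whatever its amplitude, waveform or frequency.}

Aperiodic oscillations are excluded as well. For a linear passive load that blocks direct current, the energy $W\ge0$ of the deviations from rest satisfies $dW/dt\le-(U-U_0)I$. If $Y<Y_{\rm c}$, Eq.~\eqref{passive} then gives
\[
\int_0^\infty\mathcal J\,dt\le\frac{\mathcal V(0)+W(0)}{1-Y/Y_{\rm c}}.
\]

\paragraph*{Linear closed-loop approach}

We now allow $\kappa$ to depend on temperature and consider small signals proportional to $e^{st}$. Let $\mathcal Z(s)=\delta U/I$ be the impedance of the device. The loop has a free mode when
\begin{equation}
\mathcal Z(s)+\mathcal Z_{\rm load}(s)=0.\label{loop}
\end{equation}
This is the condition $A_0\beta=-1$ of Ref.~\cite{Goupil}. In that model,
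\[
A_0\beta=\frac{\mathcal Z_\theta}{R_{\rm th0}}+\frac{\mathcal Z_\theta\,\alpha^2\overline T}{R_{\rm in}+\mathcal Z_{\rm load}},
\]
with $\mathcal Z_\theta$ the thermal impedance of the exchangers, $R_{\rm th0}$ and $R_{\rm in}$ the thermal and electrical resistances of the engine, and $\overline T$ its mean temperature. Setting $A_0\beta=-1$ gives Eq.~\eqref{loop} with $\mathcal Z=R_{\rm in}+\alpha^2\overline T/(1/R_{\rm th0}+1/\mathcal Z_\theta)$. The form \eqref{loop} keeps its meaning for any body and any temperature difference.

With $\delta T=T_0u$, and a bar denoting complex conjugation of the fields, the linearized equations read
\begin{align}
\delta U\bar I=\int\big[\rho_0|\bm j|^2+\alpha_0\bar{\bm j}\cdot\nabla(T_0u)+\tau u\,\bar{\bm j}\cdot\nabla T_0\big],\label{linU}\\
s\int c_0T_0u\psi+\int m\big[\nabla u+(1+n)u\nabla y\big]\cdot\nabla\psi\nonumber\\
=\int\alpha_0\bm j\cdot\nabla(T_0\psi).\label{linT}
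\end{align}
We set $\psi=\bar u$ and take real parts. Equation~\eqref{rest} with $\psi=|u|^2$ removes the constant $1+\bar n$, leaving
\begin{align}
\Real(\delta U\bar I)={}&\Real s\int c_0T_0|u|^2+\int\big(\rho_0|\bm j|^2+m|\nabla u|^2\big)\nonumber\\
&+\Real\int u\big[\tau\bar{\bm j}+(n-\bar n)\kappa_0\nabla\bar u\big]\cdot\nabla T_0.\label{linbudget}
\end{align}
Let $\nu\Lambda<4$. Since $\tau^2T_0^2\le Ym\rho_0$, the Thomson term is bounded as in Eq.~\eqref{young}. The conductivity term is at most $\nu\int m|u||\nabla u||\nabla y|$ in modulus. Equation~\eqref{hardy} at $(Y_{\rm c},\nu)$ then yields
\begin{equation}
\Real(\delta U\bar I)\ge\Big(1-\frac Y{Y_{\rm c}}\Big)\int\rho_0|\bm j|^2\quad\text{for }\Real s\ge0.\label{linpassive}
\end{equation}
The ohmic resistance $R_{\rm in}$ is the minimum of $\int\rho_0|\bm j|^2/|I|^2$ over current distributions. For $Y<Y_{\rm c}$ we thus have, at all frequencies,
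\begin{equation}
\Real\mathcal Z(i\omega)\ge\Big(1-\frac Y{Y_{\rm c}}\Big)R_{\rm in}.\label{ReZ}
\end{equation}
For one-dimensional legs in series the minimum is attained, and Eq.~\eqref{ReZ} holds for $Y\ge Y_{\rm c}$ too.

A passive load imposes $\Real(\delta U\bar I)\le0$ when $\Real s\ge0$. If $Y<Y_{\rm c}$, Eq.~\eqref{linpassive} forces $\bm j=0$. Equation~\eqref{linbudget}, together with Eq.~\eqref{hardy} for the pair $(0,4/\Lambda)$, then gives $(1-\nu\Lambda/4)\int m|\nabla u|^2\le0$, so $u=0$. \emph{For $\Lambda<\Lambda_{\rm c}(Y,\nu)$, no passive load, of any order, produces a growing or undamped mode of the device about its rest state.} Some values of the threshold are listed in Table~\ref{table1}.

\begin{table}
\caption{\label{table1}Onset temperature ratio $T_{\rm source}/T_{\rm sink}=e^{\Lambda_{\rm c}}$ given by Eq.~\eqref{Lc}.}
\begin{tabular}{l|cccc}
\hline\hline
 & $Y\to0$ & $Y=1$ & $Y=4$ & $Y=100$\\
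\hline
$\nu=0$ & $\infty$ & $535$ & $23$ & $1.87$\\
$\nu=1$ & $55$ & $23$ & $9.2$ & $1.80$\\
$\nu=2$ & $7.4$ & $6.4$ & $4.8$ & $1.73$\\
\hline\hline
\end{tabular}
\end{table}

\paragraph*{Application to a thermoelectric generator}

For the constant-property nodal generator, the restriction to current-free working points can be lifted. Let $T_{\rm h}$ and $T_{\rm c}$ be the temperatures of the two ends of the engine, $\Delta\widetilde T=T_{\rm h}-T_{\rm c}$, and $K=1/R_{\rm th0}$. The exchangers have conductances $K_{\rm h},K_{\rm c}$ and heat capacities $C_{\rm h},C_{\rm c}>0$. Each one thus has a first-order thermal impedance, as in Refs.~\cite{Goupil,ApertetOuerdane}. With $\alpha>0$, the equations are $U=R_{\rm in}I-\alpha\Delta\widetilde T$ and
\begin{align}
C_{\rm h}\dot T_{\rm h}&=K_{\rm h}(T_{\rm source}-T_{\rm h})-K\Delta\widetilde T-\alpha IT_{\rm h}+\tfrac12R_{\rm in}I^2,\nonumber\\
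C_{\rm c}\dot T_{\rm c}&=K_{\rm c}(T_{\rm sink}-T_{\rm c})+K\Delta\widetilde T+\alpha IT_{\rm c}+\tfrac12R_{\rm in}I^2.\label{nodal}
\end{align}
The load is any linear passive network, with resistance $R_{\rm load}\in[0,\infty]$ at zero frequency.

For $0\le\alpha I\le K_{\rm c}$, the steady form of Eqs.~\eqref{nodal} is a linear system with a positive inverse matrix and a positive source, so the temperatures are positive. Their difference $\Delta\widetilde T$ is positive at $I=0$ and, by the second equation, negative at $\alpha I=K_{\rm c}$. By continuity there is a steady working point, marked by a star, with $I^\star\ge0$ and $\alpha\Delta\widetilde T^\star\ge R_{\rm in}I^\star$. The constants
\begin{align*}
B_{\rm h}&=(K_{\rm h}+\alpha I^\star)T_{\rm h}^\star-\tfrac12R_{\rm in}I^{\star2}=K_{\rm h}T_{\rm source}-K\Delta\widetilde T^\star,\\
B_{\rm c}&=(K_{\rm c}-\alpha I^\star)T_{\rm c}^\star-\tfrac12R_{\rm in}I^{\star2}=K_{\rm c}T_{\rm sink}+K\Delta\widetilde T^\star
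\end{align*}
are then positive, as seen from the first form of $B_{\rm h}$ and the second form of $B_{\rm c}$.

Put $f_i=T_i/T_i^\star$ for $i={\rm h,c}$, and $E(f)=f-1-\ln f\ge0$. The storage function is now $\mathcal V=\sum_iC_iT_i^\star E(f_i)$. Multiplying Eqs.~\eqref{nodal} by $1-1/f_i$ and summing gives
\begin{align}
(U-U^\star)&(I-I^\star)-\frac{d\mathcal V}{dt}\nonumber\\
={}&\sum_i\Big[\frac{R_{\rm in}(I-f_iI^\star)^2}{2f_i}+B_iE(f_i)\Big]\nonumber\\
&+K_{\rm h}T_{\rm source}E(1/f_{\rm h})+K_{\rm c}T_{\rm sink}E(1/f_{\rm c})\nonumber\\
&+KT_{\rm h}^\star E(f_{\rm h}/f_{\rm c})+KT_{\rm c}^\star E(f_{\rm c}/f_{\rm h}).\label{nodalbudget}
\end{align}
The direct calculation produces this expression with $f-1$ in place of each $E(f)$. The added logarithms cancel because of the second forms of $B_{\rm h}$ and $B_{\rm c}$.

Every term on the right is nonnegative, and the load obeys $dW/dt\le-(U-U^\star)(I-I^\star)$. Hence $\mathcal V+W$ decreases, the $f_i$ stay in a compact subset of $(0,\infty)$, and the right side has a finite time integral. It follows that $T_i-T_i^\star$ and $I-I^\star$ are square integrable in time, for any initial condition. \emph{The nodal generator cannot sustain oscillations, even with a resonant load and an arbitrarily large $ZT$.}

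\paragraph*{Oscillating configuration}

We now prove the converse. \emph{For any $Y>0$, $\nu\ge0$ and $\Lambda>\Lambda_{\rm c}(Y,\nu)$, there is a graded leg satisfying Eq.~\eqref{class} that has a stable limit cycle when connected to a resistor and a capacitor in series.} We may assume $\nu\Lambda<4$ and $Y>Y_{\rm c}$. Indeed, if $\nu\Lambda\ge4$ we lower $\nu$ to just below $4/\Lambda$, where $Y_{\rm c}$ is arbitrarily small.

We use reduced units in which the leg has unit section and occupies $0\le x\le\Lambda$, with its ends on the baths. Primes denote $x$ derivatives. The return wire has constant properties. It only adds a constant electromotive force and a small resistance, which we count in $R_{\rm load}$.

Choose a smooth profile $n(x)$ with $|n|\le\nu$. Let $w$ be the lowest mode of
\begin{equation}
-w''-\tfrac12n'w=\lambda w,\qquad w(0)=w(\Lambda)=0,\label{mode}
\end{equation}
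normalized by $\int w^2=1$. Then $\lambda$ is the minimum of $\int(v'^2+nvv')/\int v^2$, and Eq.~\eqref{hardy} with $m=1$ and $y=x$ gives $\lambda\ge Y_{\rm c}/4$.

This lower bound can be approached. Take $k=\sqrt{Y_{\rm c}}/2$ and the trial function $v=\sin[k\min(x,\Lambda-x)]$, and let $n$ tend pointwise to $\nu\,{\rm sgn}(x-\Lambda/2)$. Then
\[
\int(v'^2+nvv'-k^2v^2)\to\Big[2k\cot\frac{k\Lambda}2-\nu\Big]v^2(\Lambda/2),
\]
which vanishes by Eq.~\eqref{Yc}. We can therefore fix $n$ and $\epsilon>0$ such that
\begin{equation}
4\lambda(1+\epsilon)<Y.\label{margin}
\end{equation}

With $T_0=T_{\rm sink}e^x$, $u=\ln(T/T_0)$ and a constant $b\ge0$, we define the material by
\begin{gather}
\kappa=c=\frac{e^{nu}}{T_0},\quad\alpha=\alpha_0+\tau u,\quad\rho=\frac{T}{\kappa}L_*(1+bu^2),\nonumber\\
\alpha_0'=\frac{[w'+(1+n)w]'}{T_0},\qquad\tau=-\frac{2\lambda w}{T_0},\label{design}\\
L_*=\frac{4\lambda^2}{YT_0^2}\Big(w^2+\frac\epsilon\Lambda\Big).\nonumber
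\end{gather}
Since $\kappa_0T_0'=1$, the profile $T_0$ is the rest state, and $m=1$. The conductivity exponent is $n$ and the Thomson coefficient is $\tau$. Moreover $\tau^2\le YL_*\le YL$ at all temperatures. The ohmic resistance is $R_{\rm in}=\int L_*T_0^2=4\lambda^2(1+\epsilon)/Y$.

To find the impedance, introduce the operator $Av=-[v'+(1+n)v]'$ with vanishing end values, and its adjoint $A^\dagger v=-v''+(1+n)v'$. In terms of the scalar product $(f,g)=\int f\bar g$, we have
\begin{equation}
(A+A^\dagger)w=2\lambda w,\qquad\Real(Av,v)\ge\lambda\|v\|^2.\label{accretive}
\end{equation}
The design gives $-T_0\alpha_0'=Aw$ and $T_0(\tau-\alpha_0')=-A^\dagger w$. Equations~\eqref{linU} and \eqref{linT} thus reduce to
\[
\delta U=R_{\rm in}I-(Au,w),\qquad(s+A)u=I\,Aw.
\]
Let $u_s=(s+A)^{-1}Aw$, which equals $w$ at $s=0$. Using $Au_s=Aw-su_s$ and $(Aw,w)=\lambda$, we find
\begin{gather}
\mathcal Z(s)=\mathcal Z(0)+s\mathcal L(s),\qquad\mathcal L(s)=(u_s,w),\label{Z}\\
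\mathcal Z(0)=R_{\rm in}-\lambda=\Big[1-\frac{Y}{4\lambda(1+\epsilon)}\Big]R_{\rm in}.\label{Z0}
\end{gather}
By Eq.~\eqref{margin}, $\mathcal Z(0)<0$. Since $\mathcal L(0)=1$, the leg acts at low frequency as \emph{a negative resistance in series with an inductance of thermal origin.} Letting $\epsilon\to0$ and $4\lambda\to Y_{\rm c}$ in Eq.~\eqref{Z0} also shows that Eq.~\eqref{ReZ} is optimal for every $Y>0$.

We need one global property of $\mathcal L$. For $\Real s\ge0$ and $s\ne0$, the function $v=w-u_s$ is nonzero and satisfies $Av=su_s$. Hence
\[
s\mathcal L(s)=s\|u_s\|^2+(Av,v)
\]
has a positive real part. As $|s|\to\infty$ in this half-plane, $u_s\to0$ and $\mathcal Z=R_{\rm in}-(u_s,A^\dagger w)\to R_{\rm in}$, so $s\mathcal L\to\lambda$. There is consequently a constant $d>0$ such that
\begin{equation}
|s\mathcal L(s)|\ge d\min(|s|,1)\qquad\text{for }\Real s\ge0.\label{lower}
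\end{equation}

Now connect the load $\mathcal Z_{\rm load}=R_{\rm load}+1/(sC)$. Because $s+A$ is invertible for $\Real s\ge0$, the eigenvalues of the linearized circuit in this half-plane are the roots of Eq.~\eqref{loop}, with their multiplicities. Set $C=1/\omega_0^2$, $s=\omega_0z$ and $R_{\rm load}=|\mathcal Z(0)|+\omega_0\xi$. Equation~\eqref{loop} becomes
\begin{equation}
z^2\mathcal L(\omega_0z)+\xi z+1=0.\label{char}
\end{equation}
At $\omega_0=\xi=0$ it has the simple roots $z=\pm i$, with $\partial z/\partial\xi=-1/2$. By the implicit function theorem, for small $\omega_0$ this pair crosses the imaginary axis at a value $\xi$ that tends to zero with $\omega_0$. The crossing occurs at $s=\pm i\omega$ with $\omega/\omega_0\to1$, and at a positive resistance $R_{\rm onset}\to|\mathcal Z(0)|$. It is transverse, since $\partial s/\partial R_{\rm load}\to-1/2$.

There is no other root with $\Real s\ge0$. For $|\xi|\le1$, any such root satisfies $|s\mathcal L|\le\omega_0+\omega_0^2/|s|$. For small $\omega_0$, Eq.~\eqref{lower} then gives $|s|<1$ and $d|z|\le1+1/|z|$, so $z$ lies in a fixed disk. In a larger disk, Rouch\'e's theorem leaves exactly two roots of Eq.~\eqref{char}.

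It remains to treat the nonlinear terms. With $Q$ the deviation of the capacitor charge from rest, the full equations are
\begin{gather*}
\partial_tu=u''+(1+u')[(1+n)u]'+\frac{\rho I^2-TI(\alpha_0+\tau u)'}{e^{(1+n)u}},\\
\dot Q=I=-\frac{\int\alpha T'-U_0+Q/C}{R_{\rm load}+\int\rho}.
\end{gather*}
This system is semilinear and parabolic. Its nonlinearity is smooth from $(H^{7/4}\cap H^1_0)\times\mathbb R$ to $L^2\times\mathbb R$, and its linear part has compact resolvent. The Hopf theorem for such systems \cite{Henry,Haragus} applies when one simple pair crosses the axis transversally and the rest of the spectrum is stable. The local dynamics then reduces to $\dot a=sa+g|a|^2a+\cdots$. If $\Real g<0$, an orbitally asymptotically stable periodic solution exists for small $\Real s>0$.

We normalize the mode by $I=a+\bar a$ and $u=au_{i\omega}+\bar a\bar u_{i\omega}$ to first order. Up to third order, the parameter $b$ enters only through the addition of $b\int\rho_0u^2$ to the loop resistance. The resonant part of the corresponding voltage $bI\int\rho_0u^2$ is $b|a|^2a\int\rho_0(2|u_{i\omega}|^2+u_{i\omega}^2)$. This voltage enters the equations in the same way as a change of $R_{\rm load}$. Therefore
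\begin{equation}
g=g_0+b\,\frac{\partial s}{\partial R_{\rm load}}\int\rho_0\big(2|u_{i\omega}|^2+u_{i\omega}^2\big),
\end{equation}
where $g_0$ does not depend on $b$. As $\omega_0\to0$, the coefficient of $b$ tends to $-\frac32\int\rho_0w^2<0$. We first fix a small $\omega_0$, then take $b$ large enough that $\Real g<0$. For $R_{\rm load}$ slightly below $R_{\rm onset}$, the circuit has a stable limit cycle that delivers $P=R_{\rm load}\langle I^2\rangle>0$. This completes the proof.

For $\nu=0$ we take $n=0$, and the design is elementary. With $k=\pi/\Lambda$,
\[
w=\sqrt{\frac2\Lambda}\sin kx,\qquad\alpha_0=\sqrt{\frac2\Lambda}\,\frac{k\cos(kx-\chi)}{T_0},
\]
where $\chi=2\arctan(1/k)$. This leg satisfies the hypotheses of Eq.~\eqref{power}. Near onset $P/\langle\mathcal J\rangle\to R_{\rm onset}/R_{\rm in}$, which approaches $Y/Y_{\rm c}-1$ as $\omega_0,\epsilon\to0$. The constant in Eq.~\eqref{power} is thus optimal too.

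The ordinary figure of merit need not be large, since at rest $ZT=\alpha_0^2/L_*\le2Y/(\epsilon Y_{\rm c})$. For example, $Y=4Y_{\rm c}$ and $\epsilon=2$ give $\mathcal Z(0)=-R_{\rm in}/3$ with $ZT\le4$ along the whole leg, at any temperature ratio.

\paragraph*{Discussion and concluding remarks}

Within local equilibrium, the oscillating condition of Ref.~\cite{Goupil} can be met, and Eq.~\eqref{Lc} is the exact lower limit of the logarithmic temperature ratio at which a current-free state can meet it. Neither a divergent $ZT$ nor a second-order load is required, and in the constant-property nodal model neither is sufficient. The gain comes from the temperature dependence of the coefficients. The Thomson coefficient acts as a specific heat of the carriers. Moving back and forth in a temperature gradient, they play a role similar to that of the gas in a thermoacoustic stack \cite{Swift}.

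The threshold also shows why the effect is absent from ordinary modules. For a Seebeck coefficient proportional to $T$ one has $\tau^2/L=ZT$, and the temperature ratios in Table~\ref{table1} are then large. Materials with a strong Thomson effect near a phase transition \cite{Modak} are more natural candidates, although we do not claim that a known material realizes the profile \eqref{design}. Three questions remain open: the finite-amplitude threshold when $\kappa$ depends on temperature, the optimal threshold when $ZT$ and $Y$ are both bounded, and the onset in a general body that carries a direct current.

\end{document}
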